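\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem*{oldtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathbf I}
\newcommand{\J}{\mathbf J}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title{Hua's Problems on Squares of Primes in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost all integers $n \equiv 3 \pmod{24}$ with $5 \nmid n$ in any interval $(X, X + X^{4/15+\eps}]$ are sums of three squares of primes. The previous exponent was $7/20$. More generally, we obtain the exponent $(1+\theta)/4$ whenever almost all intervals of length $x^{\theta+\eps}$ contain the right order of primes in each fixed reduced residue class. For sums of a prime and the square of a prime, we lower the exponent $0.33$ to $3/10$. The main tool is a smoothing inequality for bilinear forms near a circle or a hyperbola.
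\end{abstract}

\subjclass[2020]{11P32, 11L20, 11N36.}
\maketitle

\section{Introduction}

Consider the sets
\[
\mathcal H_2 = \{ n \in \mathbb N : 2 \mid n,\ n \not\equiv 1 \ (\mathrm{mod}\ 3) \}, \qquad
\mathcal H_3 = \{ n \in \mathbb N : n \equiv 3 \ (\mathrm{mod}\ 24),\ 5 \nmid n \}.
\]
Hua \cite{Hua} showed in 1938 that almost every element of $\mathcal H_2$ has the form $p_1 + p_2^2$, and that almost every element of $\mathcal H_3$ has the form $p_1^2+p_2^2+p_3^2$. Write $E_2(X)$ and $E_3(X)$ for the numbers of exceptions up to $X$. Apart from the squares in $\mathcal H_2$, one expects only finitely many exceptions. This is unproved, although the analogous question for four squares of primes has just been answered \cite{Four}. Harman and Kumchev \cite{HK} showed that $E_3(X) \ll X^{17/20+\eps}$.

A bound of that size still allows long runs of exceptions. To exclude them, one seeks the estimate
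\begin{equation}\label{goal}
E_j(X+H) - E_j(X) \ll H(\log X)^{-A} \qquad \text{for every fixed } A>0
\end{equation}
with $H$ as small as possible. Liu and Zhan \cite{LZ} reached $H = X^{7/16+\eps}$ for $j=2$ and $H = X^{3/4+\eps}$ for $j=3$. The second exponent was lowered to $1/2$ by Mikawa and to $7/16$ by Mikawa and Peneva (see \cite{KL} for references). The strongest published results known to us are those of Kumchev and Liu \cite{KL}.

\begin{oldtheorem}[Kumchev and Liu]
The bound \eqref{goal} holds for $j=2$ when $X^{0.33} \le H \le X$, and for $j=3$ when $X^{7/20} \le H \le X$.
\end{oldtheorem}

They also obtain asymptotic formulas in both problems when $H \ge X^{7/18+\eps}$, and they observe that their method does not appear to reach $0.325$ for $j=2$. In their argument one prime square has size $Y = X^{\theta_1}$, and $H = Y^{\theta_2}$. Liu and Zhan needed $\theta_2 > 3/4$. Kumchev and Liu need $\theta_2 > 2/3$ for an asymptotic formula, and take $\theta_2$ near $3/5$ for a lower bound. The limit of this approach is $\theta_2 = 1/2$, since consecutive squares of size $Y$ are about $Y^{1/2}$ apart. For three squares they also need $\theta_1 > 7/12$.

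We attain $\theta_2 = 1/2+\eps$ in both problems. For three squares, the only remaining obstacle to $\theta_1 = 1/2+\eps$ is the distribution of primes in almost all short intervals.

To state the results, fix $0 < \eps \le 10^{-3}$ and put
\[
L = \log X, \quad P = L^B, \quad N = X^{1/2}, \quad T = Y^{1/2}, \quad \J_0 = \big[ \tfrac12 N, \tfrac{\sqrt3}2 N \big].
\]
Define
\[
R_2(n) = \sum_{\substack{p_1+p_2^2=n\\ T<p_2\le 2T}} \log p_1 \log p_2, \qquad
R_3(n) = \sum_{\substack{p_1^2+p_2^2+p_3^2=n\\ p_2 \in \J_0,\ T<p_3\le 2T}} \log p_1\log p_2\log p_3 .
\]
With a star denoting summation over reduced residues, let
\[
s(q,a) = \frac1{\phi(q)} \sumstar_{x \bmod q} e(ax^2/q),
\]
\[
\mathfrak S_2(n) = \sum_{q\le P}\ \sumstar_{a \bmod q} \frac{\mu(q)}{\phi(q)} s(q,a) e(-an/q), \qquad
\mathfrak S_3(n) = \sum_{q\le P}\ \sumstar_{a \bmod q} s(q,a)^3 e(-an/q).
\]

\begin{theorem}\label{t1}
Let $A>0$, $Y = X^{17/30+\eps}$ and $H = TX^{\eps}$, and let $B$ be large in terms of $A$ and $\eps$. Then
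\[
R_3(n) = \tfrac{\pi}{12}\, T\, \mathfrak S_3(n)\big(1+O(L^{-A})\big)
\]
for all but $O(HL^{-A})$ integers $n \in \mathcal H_3 \cap (X,X+H]$. Consequently, \eqref{goal} holds for $j=3$ whenever $X^{17/60+\eps} \le H \le X$.
\end{theorem}

Shorter intervals are possible if we ask only for a representation. Call $\theta \in [0,\frac13]$ \emph{permissible} if for each small $\eps>0$ there is a $c_0>0$ with the following property. For every fixed $q$, all $u \in [1,N]$ outside a set of measure $o(N)$ satisfy
\begin{equation}\label{perm}
\sum_{\substack{u<p\le u+N^{\theta+\eps}\\ p \equiv b \ (\mathrm{mod}\ q)}} \log p \ \ge\ \frac{c_0N^{\theta+\eps}}{\phi(q)} \qquad \text{whenever } (b,q)=1.
\end{equation}

\begin{theorem}\label{t2}
If $\theta$ is permissible and $X^{(1+\theta)/4+\eps} \le H \le X$, then
\[
E_3(X+H)-E_3(X) = o(H).
\]
\end{theorem}

Koukoulopoulos \cite[Theorem 1.3]{Kou} proved that $\theta = 1/15$ is permissible, in a form that even allows large moduli. This gives an unconditional result.

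\begin{corollary}\label{c1}
If $X^{4/15+\eps} \le H \le X$, then all but $o(H)$ integers in $\mathcal H_3 \cap (X,X+H]$ are sums of three squares of primes.
\end{corollary}

The density hypothesis for Dirichlet $L$-functions makes $\theta = 0$ permissible and so gives the exponent $1/4$. We do not reach $1/4$ unconditionally for three primes. However, Propositions \ref{p1} and \ref{p2} below do reach it for $x^2+y^2+p^2$ with arbitrary bounded weights on $x$ and $y$. The loss in Theorems \ref{t1} and \ref{t2} comes only from evaluating the main term when these weights detect primes.

The method also applies to the binary problem.

\begin{theorem}\label{t3}
The bound \eqref{goal} holds for $j=2$ whenever $X^{3/10+\eps} \le H \le X$. Moreover, let $A>0$, $Y = X^{2/3+\eps}$ and $H = TX^{\eps} = X^{1/3+3\eps/2}$, and let $B$ be large in terms of $A$ and $\eps$. Then
\[
R_2(n) = T\,\mathfrak S_2(n)\big(1+O(L^{-A})\big)
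\]
for all but $O(HL^{-A})$ integers $n \in \mathcal H_2 \cap (X,X+H]$.
\end{theorem}

\begin{notation}
The letter $p$ denotes a prime, and $e(x) = e^{2\pi i x}$. The positive constants $c$ and $\eta$ depend at most on $\eps$ and may change from line to line. An estimate containing $C$ is asserted for every fixed $C>0$. Implied constants may depend on $\eps, A, B, C$.

We write $\varpi$ for the indicator of the primes, $\Lambda'(n) = \varpi(n)\log n$, $\tau$ for the divisor function, and $*$ for Dirichlet convolution. The function $\Phi_z$ is the indicator of the integers with no prime factor below $z$. A starred sum over characters is over primitive characters. Finally, $\hat g(\beta) = \int_{\mathbb R} g(s)e(-\beta s)\,ds$.
\end{notation}

\section{Outline of the method}

\subsection{Admissible sequences}

From now on
\begin{equation}\label{par}
X^{1/2+\eps} \le Y \le X^{2/3+\eps}, \quad H = TX^{\eps}, \quad Z = Y^{2/3}X^{\eps/3}, \quad \I = [X-5Y,X].
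\end{equation}
The assertions about longer intervals follow by subdivision, after decreasing $\eps$.

For a sequence $r$ supported on $\I$, put
\[
R(n;r) = \sum_{T<p\le 2T} r(n-p^2)\log p .
\]
Let $\omega(k) = \frac12 k^{-1/2}$ for $Y<k\le 4Y$, and $\omega(k)=0$ otherwise. The circle method predicts that $R(n;r)$ is close to
\[
R^*(n;r) = \sum_{q\le P}\ \sumstar_{a \bmod q} s(q,a)\,\tilde r(a/q)\,e(-an/q), \qquad
\tilde r(\alpha) = \sum_m r(m)\omega(X-m)e(\alpha m).
\]

A \emph{test function} is a smooth $g:\mathbb R\to\mathbb C$, supported on $\I$, with $g^{(j)} \ll_j H^{-j}$ for all $j \ge 0$. We measure its local correlation with linear phases by
\[
\U(g) = \frac1Y\int_{\mathbb R} \sup_{\beta\in\mathbb R}\Big| \frac1Z\int_m^{m+Z} g(s)e(\beta s)\,ds\Big|^2 dm .
\]
We call $r$ \emph{admissible} if it satisfies two conditions.
\begin{enumerate}
\item[(A$_1$)] We have $\sum_m |r(m)|^2 \ll YL^c$.
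\item[(A$_2$)] Uniformly for real $\alpha$ and test functions $g$,
\[
\sum_m r(m)e(\alpha m)g(m) \ll YL^c\big(\U(g)^{1/4}+X^{-\eta}\big).
\]
\end{enumerate}
Admissibility is preserved by linear combinations whose coefficients have total size $O(L^c)$.

\begin{proposition}\label{p1}
If $r$ is admissible and $B$ is large in terms of $A$ and $\eps$, then
\[
\sum_{X<n\le X+H} |R(n;r)-R^*(n;r)|^2 \ll HYL^{-A}.
\]
\end{proposition}

\begin{proposition}\label{p2}
Let $a,b:\mathbb N\to\mathbb C$ be bounded by $1$. The restrictions to $\I$ of the following sequences are admissible, uniformly in $a$ and $b$:
\[
\mathrm{(i)}\ \sum_{\substack{x^2+y^2=m\\ y\in\J_0}} a(x)b(y), \qquad
\mathrm{(ii)}\ \sum_{\substack{xy=m\\ x,y\le X^{\gamma}}} a(x)b(y), \qquad
\mathrm{(iii)}\ \sum_{\substack{d\mid m\\ d\le X^{1-\gamma}}} a(d).
\]
In $\mathrm{(ii)}$ and $\mathrm{(iii)}$ we assume that $Y = X^{\gamma+\eps}$ with $\frac35\le\gamma\le\frac23$.
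\end{proposition}

The method of \cite{LZ, KL} requires cancellation in sums over prime squares in intervals of length $H$. Our method requires it only in intervals of the much greater length $Z$. The passage between the two lengths comes from the bilinear structure of $r$, through (A$_2$). Proposition \ref{p2} is in the spirit of the smoothing inequalities for curved patterns of Bourgain \cite{Bou} and of Christ, Durcik and Roos \cite{CDR}, though we do not use their results. We prove it in \S\ref{s4}.

\subsection{Proof of Proposition \ref{p1}}

We use two lemmas from \S\ref{s31} and the model for the primes from \cite{MRSTT}:
\[
\Lambda^\sharp(t) = \Phi_{z_0}(t)\prod_{p<z_0}(1-1/p)^{-1}, \qquad z_0 = \exp\big((\log T)^{1/10}\big).
\]
Let $f$ be the restriction of $\Lambda'-\Lambda^\sharp$ to $(T,2T]$, and put $R_f(n) = \sum_t f(t)r(n-t^2)$. Fix a smooth $\psi:\mathbb R\to[0,1]$ that is supported on $[-1,2]$ and equals $1$ on $[0,1]$. Set
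\[
w_n = \psi\Big(\frac{n-X}H\Big)R_f(n), \qquad \Sigma = \sum_n \overline{w_n}R_f(n), \qquad
\mathcal W = \sup_\alpha\Big|\sum_n w_ne(\alpha n)\Big| .
\]
We shall show that $\Sigma \ll HYL^{-C}$.

First we bound $\Sigma$ in terms of $\mathcal W$. Let $\Gamma(k) = \sum_n w_{n+k}\overline{w_n}$, which vanishes for $|k|>3H$. We have $\Gamma(0)\le\Sigma$, and Parseval's identity gives $\sum_k|\Gamma(k)|^2\le\mathcal W^2\Sigma$. A nonzero $k$ has at most $\tau(|k|)$ representations as $t_1^2-t_2^2$ with $t_1,t_2>0$. Hence, by Cauchy's inequality and (A$_1$),
\begin{align*}
\Sigma^2 \ll YL^c\sum_m\Big|\sum_t f(t)\overline{w_{m+t^2}}\Big|^2
&\ll YL^c\Big(T\,\Gamma(0)+\sum_{1\le k\le 3H}\tau(k)|\Gamma(k)|\Big)\\
&\ll YL^c\big(T\Sigma+H^{1/2}\mathcal W\,\Sigma^{1/2}\big).
\end{align*}
It follows that
\begin{equation}\label{self}
\Sigma \ll HYL^c\Big(X^{-\eps}+\big(\mathcal W/(HT)\big)^{2/3}\Big).
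\end{equation}

To estimate $\mathcal W$, write
\[
\sum_n w_ne(\alpha n) = \frac{HL}T\sum_m r(m)e(\alpha m)g(m), \qquad
g(m) = \frac T{HL}\sum_t f(t)e(\alpha t^2)\psi\Big(\frac{m+t^2-X}H\Big).
\]
For each $m$ the last sum has $O(H/T)$ terms, so $g$ is a test function. Let $J_m$ be the interval of real $t\in(T,2T]$ with $m\le X-t^2\le m+Z$. All but $O(H/T)$ of the terms defining $g$ have their support inside $[m,m+Z]$ or disjoint from it. Therefore
\begin{align*}
\frac1Z\int_m^{m+Z}g(s)e(\beta s)\,ds
&\ll \frac TZ\Big|\sum_{t\in J_m}f(t)e\big((\alpha-\beta)t^2\big)\Big|+\frac HZ\\
&\ll \frac T{Zh_1}\int_{J_m}\Xi(x)\,dx+LX^{-\eps/6},
\end{align*}
where $h_1$ and $\Xi$ are defined in Lemma \ref{l1}. In the second step we averaged over subintervals of length $h_1$, which changes the sum by $O(h_1L)$.

Each $x$ lies in $J_m$ for a set of $m$ of measure at most $Z$. The left side above is $O(1)$, and it vanishes for $m$ outside an interval of length $O(Y)$. So Lemma \ref{l1} gives $\U(g)\ll L^{-C}$. Now (A$_2$) gives $\mathcal W\ll HTL^{-C}$, and \eqref{self} gives $\Sigma\ll HYL^{-C}$.

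It remains to treat $\Lambda^\sharp$. Define
\begin{equation}\label{rho}
\rho(k) = \sum_{\substack{T<t\le 2T\\ t^2=k}}\Lambda^\sharp(t)-\omega(k)\sum_{q\le P}\ \sumstar_{a\bmod q}s(q,a)e(-ak/q).
\end{equation}
For $X<n\le X+H$ we have $\sum_m|\omega(n-m)-\omega(X-m)|^2\ll H/Y$. Hence
\[
R(n;r)-R^*(n;r) = R_f(n)+\sum_m r(m)\rho(n-m)+O(P^2L^cH^{1/2}).
\]
The error term is negligible. For the middle term, let $(v_n)$ be supported on $(X,X+H]$ with $\sum|v_n|^2=1$. Then
\[
\Big|\sum_{n,m}v_nr(m)\rho(n-m)\Big|^2 \ll YL^c\int_0^1\Big|\sum_n v_ne(-\alpha n)\Big|^2\Big|\sum_k\rho(k)e(\alpha k)\Big|^2d\alpha .
\]
Divide $[0,1]$ into $\lceil 2H\rceil$ equal arcs. By Gallagher's lemma \cite[Lemma 1]{Gal} and Lemma \ref{l2}, the second factor has integral $O(L^{-A-c})$ over each arc, if $B$ is large enough. By the large sieve, the maxima of the first factor on the arcs have sum $O(H)$. The right side is thus $O(HYL^{-A})$, and duality completes the proof. \qed

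\section{Lemmas}

\subsection{Bounds for exponential sums}\label{s31}

The first lemma is the case of quadratic phases in a theorem of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite[Theorem 1.1]{MRSTT}. They state it for $\Lambda$. The proper prime powers contribute $O(h_1T^{1/2}L)$ to the integral below.

\begin{lemma}\label{l1}
Let $h_1 = T^{1/3}X^{\eps/6}$ and
\[
\Xi(x) = \sup_\alpha\Big|\sum_{x<t\le x+h_1}\big(\Lambda'(t)-\Lambda^\sharp(t)\big)e(\alpha t^2)\Big| .
\]
Then $\int_T^{2T}\Xi(x)\,dx\ll h_1TL^{-C}$.
\end{lemma}

\begin{lemma}\label{l2}
If $B$ is large in terms of $A$, then uniformly in $\alpha$,
\[
\int_{\mathbb R}\Big|\sum_{x<k\le x+H}\rho(k)e(\alpha k)\Big|^2dx\ll H^2L^{-A}.
\]
\end{lemma}

\begin{proof}
The integrand is supported on an interval of length $O(Y)$, and $YX^{2\eps}=H^2$.

Suppose that $\alpha = a/q+\beta$ with $(a,q)=1$, $q\le P$ and $|\beta|\le P^5/H$. For an interval $J$ of length at most $X^\eps$ and $(b,q)=1$, the fundamental lemma of the sieve gives
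\[
\sum_{t\in J,\ t\equiv b\ (\mathrm{mod}\ q)}\Lambda^\sharp(t) = \frac{|J|}{\phi(q)}+O(X^\eps L^{-C}).
\]
The sum vanishes when $(b,q)>1$. By partial summation, the first term in \eqref{rho} contributes
\[
s(q,a)\int_x^{x+H}\omega(k)e(\beta k)\,dk+O(X^\eps L^{-C})
\]
to the sum over $k$. The fraction $a/q$ in the second term cancels this main term up to $O(P^5/T)$. The other fractions contribute $O(P^4/T)$. This proves the lemma for such $\alpha$.

For all other $\alpha$, the second term in \eqref{rho} contributes $O(X^\eps P^{-3})$, by summing geometric series. Dirichlet's theorem gives a reduced fraction with $|\alpha-a/q|<q^{-2}$ and $P<q\le H/P$. Under this condition, \cite[Lemma 3.4]{KL} with $M=1$ states that
\[
\int_Y^{4Y}\Big|\sum_{x<t^2\le x+H}\Phi_z(t)e(\alpha t^2)\Big|^2dx\ll H^2L^{-A-2} \qquad (2\le z\le X^{\eps/2})
\]
for large $B$. We take $z=z_0$. The restriction $T<t\le 2T$ matters only for a set of $x$ of measure $O(H)$, which contributes $O(HX^{2\eps}L^2)$.
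\end{proof}

\subsection{Lattice points and test functions}

The next lemma replaces a sum over lattice points by an integral. It depends on the inequality $H^2\ge YX^{2\eps}$.

\begin{lemma}\label{l3}
Suppose that $N\ll M\ll YX^{-\eps}$, and that $K=X/M$ satisfies $T\ll KX^{\eps/2}$. Let $\J$ be an interval of length $\asymp M$. Let $\xi$ be a smooth real function such that $\xi''$ is monotonic and $|\xi''|\asymp K/M^2$ within distance $MX^{-\eps}$ of $\J$. Let $F(s,y)$ be smooth and $1$-periodic in $s$, with
\[
F\ll 1, \qquad \partial_sF\ll M/H, \qquad \partial_yF\ll Y/(MH) \qquad (y\in\J).
\]
Then
\[
\sum_{y\in\J}F(\xi(y),y) = \int_\J\int_0^1F(s,y)\,ds\,dy+O(MX^{-\eps/9}).
\]
\end{lemma}

\begin{proof}
If $F$ does not depend on $s$, the error is $O(Y/H)$, which is acceptable. So we may assume that $\int_0^1F(s,y)\,ds=0$ for every $y$. Put
\[
D=\lfloor X^{7\eps/4}M/H\rfloor, \qquad J=\lfloor X^{\eps/4}M/H\rfloor .
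\]
For $1\le d\le D$, replacing the summand by $F(\xi(y+d),y)$ changes the sum by $O(DY/H)=O(MX^{-\eps/4})$. We average over $d$. We then replace $F$ by its Fej\'er mean of order $J$ in $s$, at a cost of $O(MLX^{-\eps/4})$. By the inequalities of Cauchy and Bessel, the square of what remains is
\[
\ll M\sum_{1\le j\le J}\ \sum_{y\in\J}\Big|\frac1D\sum_{d\le D}e\big(j\xi(y+d)\big)\Big|^2 .
\]

Expand the square. For $d\ne d'$, the function $j\xi(y+d)-j\xi(y+d')$ has a monotonic derivative of size
\[
\asymp j|d-d'|K/M^2\ll K/Y\ll X^{-\eps}.
\]
By the Kusmin--Landau inequality, the corresponding sum over $y$ is $O\big(M^2/(Kj|d-d'|)\big)$. The square of the remainder is therefore
\[
\ll M^2\Big(\frac JD+\frac{L^2M}{KD}\Big)\ll M^2L^2X^{-\eps/4}. \qedhere
\]
\end{proof}

For a test function $g$ and real $k,l$, put $g_k(m)=g(m)\overline{g(m+k)}$ and
\begin{equation}\label{F}
\F(k,l) = \int_{\mathbb R}g_k(m)\overline{g_k(m+l)}\,dm = \int_{\mathbb R}|\hat g_k(\beta)|^2e(-\beta l)\,d\beta .
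\end{equation}
The function $\F$ is symmetric in $k$ and $l$. It is $O(Y)$, and its first derivatives are $O(Y/H)$.

\begin{lemma}\label{l4}
Let $g$ be a test function and $J$ an interval of length at least $Z$. Then $\hat g(\beta)\ll Y\U(g)^{1/2}$ for all $\beta$, and
\[
\int_{|\beta|>1/T}|\hat g_k(\beta)|^2d\beta\ll YX^{-2\eps}, \qquad
\int_J\int_{|\beta|\le 1/(2Z)}|\hat g_k(\beta)|^2d\beta\,dk\ll|J|\,Y\,\U(g).
\]
\end{lemma}

\begin{proof}
The first bound follows by averaging over intervals of length $Z$ and applying Cauchy's inequality. The second follows from $\int|g_k'|^2\ll Y/H^2$. For the third, Plancherel's theorem gives
\[
\int_{|\beta|\le 1/(2Z)}|\hat g_k(\beta)|^2d\beta\ll\int_{\mathbb R}\Big|\frac1Z\int_m^{m+Z}g(s)\overline{g(s+k)}\,ds\Big|^2dm .
\]
Fix $m$. For $k\in J$, the second factor $g$ may be restricted to an interval of length $|J|+Z\le 2|J|$. Plancherel's theorem in $k$ then bounds the integral of the squared expression over $J$ by
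\[
O\Big(|J|\sup_\beta\Big|\frac1Z\int_m^{m+Z}g(s)e(\beta s)\,ds\Big|^2\Big).
\]
Now integrate over $m$.
\end{proof}

\subsection{Primes and almost primes in short intervals}

In this subsection $q\le P$, $(b,q)=1$, and $\mathbf K$ is any subinterval of $\I$.

\begin{lemma}\label{l5}
If $\ell=N^{2/15+\eps}$, then
\[
\int_{N/3}^N\Big|\sum_{\substack{u<m\le u+\ell\\ m\equiv b\ (\mathrm{mod}\ q)}}\Lambda'(m)-\frac\ell{\phi(q)}\Big|\,du\ll\ell NL^{-C}.
\]
If $Y\ge X^{3/5}$, then
\[
\sum_{m\in\mathbf K,\ m\equiv b\ (\mathrm{mod}\ q)}\Lambda'(m)=\frac{|\mathbf K|}{\phi(q)}+O(YL^{-C}).
\]
\end{lemma}

\begin{proof}
The second assertion is the Siegel--Walfisz form of Huxley's theorem on primes in intervals of length $X^{7/12+\eps}$.

For the first, let $\chi$ be a character modulo $q$. Let $n(\sigma)$ count the nontrivial zeros of $L(s,\chi)$ with real part at least $\sigma$ and height at most $T_1=N^{13/15-\eps/2}$. Truncating the explicit formula at $T_1$ costs $O(\ell N^{-\eps/3})$. By the usual mean square computation (see \cite[\S10.5]{IK}), the zeros contribute
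\[
O\Big(\ell^2NL^c\max_{\sigma\ge1/2}n(\sigma)N^{2\sigma-2}\Big)
\]
to the integral of the squared error in $\sum_{u<m\le u+\ell}\Lambda(m)\chi(m)$.

Chen, Gupta and Li \cite[Theorem 1.2]{CGL} extended the zero density estimate of Guth and Maynard \cite{GM} to Dirichlet $L$-functions. For $q\le P$ their result gives $n(\sigma)\le T_1^{30(1-\sigma)/13+o(1)}$. This saves a power of $N$ for $\sigma\le\frac9{10}$. For $\sigma\ge\frac9{10}$ we have $n(\sigma)\ll(qT_1)^{20(1-\sigma)/9}L^{14}$, by \cite[Theorem 12.1]{Mon}. Finally, $n(\sigma)=0$ for $\sigma>1-L^{-3/4}$, by the Vinogradov--Korobov region and Siegel's theorem. So the maximum is $O(L^{-C})$. Prime powers are negligible, and orthogonality of characters finishes the proof.
\end{proof}

\begin{lemma}\label{l6}
Let $Y=X^{3/5+\eps}$, and let $\pi_1$ be the indicator of the primes in $[X^{1/5},X^{2/5}]$. There is an absolute constant $\kappa\le\frac58$ such that
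\[
\sum_{m\in\mathbf K,\ m\equiv b\ (\mathrm{mod}\ q)}(\pi_1*\pi_1*\pi_1)(m)=\frac{\kappa|\mathbf K|}{\phi(q)L}+O(YL^{-C}).
\]
\end{lemma}

\begin{proof}
Introduce characters $\chi$ modulo $q$, and split the three primes into dyadic ranges of sizes $N_i$ with $N_1N_2N_3\asymp X$. Let $P_i(t)=\sum\chi(p)p^{-1-it}$, the sum being over the $i$th range. Apply Perron's formula on the line $\Re s=1$ up to height $T_1=X^{2/5}$. The truncation error is $O(YX^{-\eps}L^c)$, and the kernel is $O(Y)$.

Put $T_0=\exp(L^{1/4})$. We claim that
\begin{equation}\label{triple}
\int_{T_0\le|t|\le T_1}|P_1P_2P_3|\,dt\ll L^{-C}.
\end{equation}
It suffices to show that $RV_1V_2V_3\ll L^{-C}$ for any $R$ points in this range that are spaced at least $1$ apart and satisfy $|P_i|\asymp V_i$. The Vinogradov--Korobov region gives $V_i\ll L^{-C}$. The mean value theorem applied to $P_i^2$ gives $R\ll L^cV_i^{-4}$. The mean value theorem and Huxley's large values theorem \cite[Chapter 9]{IK} also give
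\[
R\ll L^c\big(V_i^{-2}+T_1\min(N_i^{-1}V_i^{-2},N_i^{-2}V_i^{-6})\big).
\]
The minimum is at most $N_i^{-5/4}V_i^{-3}$ and at most $N_i^{-3/2}V_i^{-4}$. We distinguish cases according to the number of indices for which the term $V_i^{-2}$ dominates.
\begin{itemize}
\item If there are none, then $RV_1V_2V_3\ll L^cT_1X^{-5/12}=L^cX^{-1/60}$.
\item If there are at least two, then $RV_1V_2V_3\ll L^c\max V_i$.
\item If there is exactly one, say $i=1$, assume that $N_2\ge N_3$. Then $N_2\gg X^{3/10}$, so $R\ll L^cX^{-1/20}V_2^{-4}$. Writing $R=R^{1/2}R^{1/4}R^{1/4}$, we get $RV_1V_2V_3\ll L^cX^{-1/80}$.
\end{itemize}
This proves \eqref{triple}.

For $|t|\le T_0$ we use the Siegel--Walfisz theorem. With error $O(\exp(-L^{1/3}))$, it replaces $P_i$ by $0$ if $\chi$ is nonprincipal, and by $\int u^{-1-it}\,du/\log u$ over the same range if $\chi$ is principal. These integrals are $O(1/|t|)$, so we may extend the $t$-integration to the whole line and invert. Summing over the dyadic ranges gives the stated formula with
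\[
\kappa=\iint_{\substack{u_1+u_2+u_3=1\\ u_1,u_2,u_3\le 2/5}}\frac{du_1\,du_2}{u_1u_2u_3}.
\]
The domain is a triangle of area $\frac1{50}$. The integrand is convex and equals $\frac{125}4$ at the vertices. Hence $\kappa\le\frac58$.
\end{proof}

\subsection{The singular series}

Let $\mathfrak P_j(n,w)$ be the product over $p\le w$ of the Euler factors of the singular series whose partial sum is $\mathfrak S_j(n)$. We quote two facts from \cite[\S3.3 and Lemma 3.8]{KL}:
\begin{gather}
\mathfrak P_j(n,w)\gg(\log w)^{-3} \qquad (n\in\mathcal H_j), \label{prod}\\
\sum_{X<n\le X+H}|\mathfrak S_j(n)-\mathfrak P_j(n,P)|^2\ll HLP^{-1}+HL^{-C}. \notag
\end{gather}
They give the following at once.

\begin{lemma}\label{l7}
If $B$ is large in terms of $A$, then $\mathfrak S_j(n)\ge L^{-1}$ for all but $O(HL^{-A})$ integers $n\in\mathcal H_j\cap(X,X+H]$.
\end{lemma}

\section{Proof of Proposition \ref{p2}}\label{s4}

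Each of the three sequences is $O(\tau(m))$, so (A$_1$) follows from Shiu's theorem \cite{Shiu}. To prove (A$_2$), fix $\alpha$ and a test function $g$.

\subsection{Reduction to an integral}

We begin by treating (i) and (ii) together.

In case (i), put $Q(x,y)=x^2+y^2$, $M=N$ and $\J=\J_0$.

In case (ii), put $Q(x,y)=xy$. If $xy\in\I$ and $y<N/2$, then $x\ge N/2$. So after a dyadic subdivision, and an exchange of the variables where needed, we may assume that $y\in\J=[M,2M)$ with $N/2\le M\le X^\gamma$.

In both cases let $K=X/M$ and $h=Y/M$, and define $\xi(y)>0$ by $Q(\xi(y),y)=X$. Thus $\xi(y)=(X-y^2)^{1/2}$ or $\xi(y)=X/y$. The quantities $M$, $K$ and $\xi$ satisfy the hypotheses of Lemma \ref{l3}. Near the curve $Q=X$ we have $\partial_xQ\asymp M$ and $\partial_yQ\asymp K$. Choose
\[
U=V=\lfloor X^\eps\rfloor \ \text{ in case (i)}, \qquad
U=\lfloor h\rfloor,\quad V=\lfloor X^{1/2+\eps}/K\rfloor \ \text{ in case (ii)}.
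\]
Then
\begin{equation}\label{UV}
X^\eps\ll U\ll h, \qquad X^\eps\ll V\ll Y/K, \qquad Vh\ll X^{1/6+2\eps}.
\end{equation}

Let $G(x,y)=e(\alpha Q(x,y))g(Q(x,y))$ for $x>0$ and $y\in\J$, and let $G=0$ otherwise. We must estimate
\[
S=\sum_{x,y}a(x)b(y)G(x,y)=\sum_{x,y}\frac1{UV}\sum_{u\le U}\sum_{v\le V}a(x+u)b(y+v)G(x+u,y+v).
\]
By \eqref{UV}, only $O(Y)$ pairs $(x,y)$ contribute on the right. Apply H\"older's inequality to the outer sum. Then apply Cauchy's inequality twice to the inner sum, to remove $a$ and $b$. With $\delta_U(u)=(U-|u|)/U^2$, we obtain
\begin{equation}\label{box}
|S|^4\ll Y^3\sum_{|u|<U}\sum_{|v|<V}\delta_U(u)\delta_V(v)\,\mathcal C(u,v),
\end{equation}
where
\[
\mathcal C(u,v)=\sum_{x,y}G(x,y)\,\overline{G(x+u,y)}\,\overline{G(x,y+v)}\,G(x+u,y+v)\ll Y .
\]
It suffices to show that the double sum in \eqref{box} is
\begin{equation}\label{target}
\ll Y\big(\U(g)+X^{-\eta}\big).
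\end{equation}
The terms with $uv=0$ are acceptable. Changing the sign of $u$ or of $v$ conjugates $\mathcal C(u,v)$. So we may assume that $u,v\ge1$.

Put $k(y)=u\,(\partial_xQ)(\xi(y),y)$ and $l(y)=v\,(\partial_yQ)(\xi(y),y)$. Explicitly,
\[
(k,l)=(2u\xi(y),\,2vy) \ \text{ in case (i)}, \qquad (k,l)=(uy,\,vX/y) \ \text{ in case (ii)}.
\]
By \eqref{UV}, both $k'$ and $l'$ are $O(h)$. If $m=Q(x,y)\in\I$, the four arguments of $g$ in $\mathcal C(u,v)$ are
\[
m, \quad m+k(y), \quad m+l(y), \quad m+k(y)+l(y),
\]
up to errors $O(X^{1/6+2\eps})=O(HX^{-\eps})$. The product of the four exponentials is a number $\zeta$ independent of $x$ and $y$. It equals $1$ in case (i) and $e(\alpha uv)$ in case (ii). Dropping the condition $y+v\in\J$ costs $O(Vh)$. Therefore
\[
\mathcal C(u,v)=\zeta h\sum_{y\in\J}F(\xi(y),y)+O(YX^{-\eps}),
\]
where
\[
F(s,y)=\frac1h\sum_{\substack{\lambda\in s+\mathbb Z\\ \lambda<\xi(y)}}g_{k(y)}(m_\lambda)\,\overline{g_{k(y)}(m_\lambda+l(y))}, \qquad m_\lambda=Q(\xi(y)-\lambda,y).
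\]

Only terms with $0\le\lambda\ll h$ are nonzero. We have $m_\lambda=X-2\lambda\xi(y)+\lambda^2$ in case (i), and $m_\lambda=X-\lambda y$ in case (ii). So $\partial_\lambda m_\lambda\ll M$ and $\partial_ym_\lambda\ll h$, and $F$ satisfies the hypotheses of Lemma \ref{l3}. Apply that lemma and change variable from $\lambda$ to $m_\lambda$. This gives
\begin{equation}\label{cont}
\mathcal C(u,v)=\zeta\int_\J\F(k(y),l(y))\,\frac{dy}{(\partial_xQ)(\xi(y),y)}+O(YX^{-\eps/9}).
\end{equation}

\subsection{The circle}

Fix $v\ge1$. The terms with $u<U^{1/2}$ contribute $O(YU^{-1/2})$ to $\sum_u\delta_U(u)\mathcal C(u,v)$. For the other $u$, take $k=2u\xi(y)$ as the variable of integration in \eqref{cont}. Since $\xi$ is an involution of $\J_0$, we have $y=\xi(k/2u)$. By \eqref{F}, the main terms in \eqref{cont} contribute
\begin{equation}\label{kern}
\int_0^{2UN}\!\!\int_{\mathbb R}|\hat g_k(\beta)|^2\,\mathcal K(k,\beta)\,d\beta\,dk, \qquad
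\mathcal K(k,\beta)=\sum_{\substack{U^{1/2}\le u<U\\ k/2u\in\J_0}}\frac{\delta_U(u)\,e(-2v\beta\,\xi(k/2u))}{4u\,\xi(k/2u)} .
\end{equation}
Here $u$ runs over an interval on which $u\asymp U_1$, where $U_1=k/N$. The sum is empty unless $U^{1/2}\ll U_1\ll U$. The weight multiplying the exponential has supremum and total variation $O(1/(UU_1N))$. In particular, $\mathcal K\ll1/(UN)$. By Lemma \ref{l4}, the ranges $|\beta|\le1/(2Z)$ and $|\beta|>1/T$ contribute $O(Y\U(g)+YX^{-2\eps})$.

In the remaining range, put $\Theta=v|\beta|N$. Then $X^{1/20}\le\Theta\le X$ by \eqref{par}. The phase in $\mathcal K$ is
\[
\pm2\Theta\Big(1-\frac{U_1^2}{4u^2}\Big)^{1/2}=\pm2\Theta\Big(1-\sum_{i\ge1}c_i\Big(\frac{U_1}{2u}\Big)^{2i}\Big),
\]
where every $c_i$ is positive and $\frac12\le U_1/2u\le\frac{\sqrt3}2$. Its $j$th derivative in $u$ therefore has size $\asymp_j\lambda_j$, where $\lambda_j=\Theta U_1^{-j}$.

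Choose $j$ with $U_1^{-3/2}<\lambda_j\le U_1^{-1/2}$. Then $2\le j\ll1/\eps$. By van der Corput's derivative test \cite[Theorem 5.13]{Tit}, the unweighted exponential sum over any subinterval is
\[
\ll U_1\lambda_j^{1/(2^j-2)}+U_1^{1-2^{2-j}}\lambda_j^{-1/(2^j-2)}\ll U_1X^{-\eta}.
\]
Partial summation gives $\mathcal K\ll X^{-\eta}/(UN)$. Since $\int|\hat g_k|^2\ll Y$, this range contributes $O(YX^{-\eta})$ to \eqref{kern}. This proves \eqref{target} in case (i).

\subsection{The hyperbola}

The terms with $u<UX^{-\eps/8}$ or $v<VX^{-\eps/8}$ contribute $O(YX^{-\eps/8})$ to the double sum in \eqref{box}. We bound each remaining $\mathcal C(u,v)$ separately, using the fact that $k(y)$ varies much faster than $l(y)$.

Let $\Delta=X^{-\eps/8}MH/(VK)$, so that $\Delta\le MX^{-\eps}$. Since $Y\ge X^{3/5+\eps}$,
\begin{equation}\label{steep}
u\Delta\gg Y^{3/2}X^{-1/2-\eps/4}\ge ZX^{\eps/4}.
\end{equation}
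A shift of $y$ by $s\in[0,\Delta]$ changes $l(y)$ by $O(HX^{-\eps/8})$. Averaging over such shifts, we find that the integral in \eqref{cont} equals
\[
\int_\J\frac1\Delta\int_0^\Delta\F(l(y),uy+us)\,ds\,\frac{dy}y+O(YX^{-\eps/8}).
\]
By \eqref{F} and \eqref{steep}, the inner average is
\[
\ll\int_{\mathbb R}|\hat g_{l(y)}(\beta)|^2\min\Big(1,\frac1{u\Delta|\beta|}\Big)d\beta
\ll\int_{|\beta|\le1/(2Z)}|\hat g_{l(y)}(\beta)|^2d\beta+YX^{-\eps/4}.
\]
Now $dy/y=-dl/l$, and $l$ runs over $(vK/2,vK]$, whose length exceeds $Z$. Lemma \ref{l4} gives $\mathcal C(u,v)\ll Y(\U(g)+X^{-\eps/9})$. This proves \eqref{target} in case (ii).

\subsection{Type I sums}

For the sequence (iii), Poisson summation gives
\[
\sum_{d\le X^{1-\gamma}}a(d)\sum_ke(\alpha dk)g(dk)=\sum_{q\le X^{1-\gamma}}a^*(q)\sum_{\substack{j\in\mathbb Z\\ (j,q)=1}}\hat g(j/q-\alpha).
\]
Here $a^*(q)$ is the sum of $a(d)/d$ over the multiples $d\le X^{1-\gamma}$ of $q$, so $a^*(q)\ll L/q$. Since $g$ is a test function, the terms with $|j/q-\alpha|>1/T$ contribute $O(1)$.

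For $D\le q<2D$ there are $O(1+D^2/T)$ remaining fractions, spaced $\gg D^{-2}$ apart. If $D^2\le T$, they contribute $O(LY\U(g)^{1/2})$ by Lemma \ref{l4}. If $D^2>T$, Cauchy's inequality and the large sieve bound their contribution by
\[
\ll\frac LD\Big(\frac{D^2}T\,(Y+D^2)\,Y\Big)^{1/2}\ll LYX^{-1/20},
\]
because $D\le X^{2/5}$ and $YT\ge X^{9/10}$. Summing over dyadic $D$ completes the proof. \qed

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

Let $Y=X^{(1+\theta)/2+\eps}$ and $\ell=N^{\theta+\eps}$, so that $N\ell=YX^{-\eps/2}$. For $m\in\I$ put
\[
r(m)=\sum_{x^2+y^2=m,\ y\in\J_0}\Lambda'(x)\Lambda'(y).
\]
This sequence is admissible by Proposition \ref{p2}, and $R(n;r)=R_3(n)$ for $X<n\le X+H$. By Proposition \ref{p1}, it remains to study $R^*(n;r)$.

Let $\nu$ be the measure $\omega(X-u^2-v^2)\,du\,dv$ on the region $u>0$, $v\in\J_0$. Its mass is
\[
\int_{\J_0}\int_Y^{4Y}\frac{\omega(k)\,dk\,dv}{2(X-k-v^2)^{1/2}}=\frac{\pi}{12}T\big(1+O(Y/X)\big).
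\]
Both marginals of $\nu$ are supported in $[N/3,N]$ and have density $O(T/N)$. Define
\[
G_u(\alpha)=\frac1\ell\sum_{u<x\le u+\ell}\Lambda'(x)e(\alpha x^2).
\]
Then, uniformly in $\alpha$,
\begin{equation}\label{boxes}
\tilde r(\alpha)=\iint G_u(\alpha)G_v(\alpha)\,d\nu(u,v)+O(TX^{-\eps/3}).
\end{equation}
Indeed, the integral weights each pair $(x,y)$ by the average of the density of $\nu$ over a square of side $\ell$. There are $O(Y)$ relevant pairs. The weight changes by $O(1/T)$ for the $O(N\ell)$ pairs near the boundary of the support of $\nu$, and by $O(N\ell/(YT))$ for the others.

\subsection{Proof of Theorem \ref{t1}}

Take $\theta=2/15$. For $q\le P$ and $(a,q)=1$, Lemma \ref{l5} gives
\[
\int_{N/3}^N|G_u(a/q)-s(q,a)|\,du\ll NL^{-C}.
\]
Hence $\tilde r(a/q)=\frac\pi{12}Ts(q,a)^2+O(TL^{-C})$ by \eqref{boxes}, and
\[
R^*(n;r)=\tfrac\pi{12}T\,\mathfrak S_3(n)+O(TL^{-C}).
\]
The theorem follows from Proposition \ref{p1} with a larger value of $A$, Chebyshev's inequality and Lemma \ref{l7}. \qed

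\subsection{Proof of Theorem \ref{t2}}

Now we know only the lower bound \eqref{perm}, and only for fixed moduli. We use it for the small moduli, and show that the other moduli contribute little for most $n$.

Fix a large $w$, and let $W=4\prod_{p\le w}p$. The implied constants in this subsection do not depend on $w$, provided that $X$ is large in terms of $w$. By \eqref{boxes},
\[
R^*(n;r)=M_1(n)+M_2(n)+o(T),
\]
where $M_1(n)$ and $M_2(n)$ are the parts with $q\mid W$ and with $q\nmid W$ of
\[
\sum_{q\le P}\ \sumstar_{a\bmod q}s(q,a)e(-an/q)\iint G_u(a/q)G_v(a/q)\,d\nu .
\]

By orthogonality,
\[
\sum_{q\mid W}\ \sumstar_{a\bmod q}s(q,a)e(-ak/q)=\frac W{\phi(W)}\#\{t\in(\mathbb Z/W\mathbb Z)^\times:t^2\equiv k\}.
\]
Call this nonnegative quantity $\sigma(k)$. Then
\[
M_1(n)=\iint\frac1{\ell^2}\sum_{u<x\le u+\ell}\ \sum_{v<y\le v+\ell}\Lambda'(x)\Lambda'(y)\,\sigma(n-x^2-y^2)\,d\nu .
\]
Outside a set of $\nu$-measure $o(T)$, both $u$ and $v$ satisfy \eqref{perm} with $q=W$. For these pairs the integrand is at least
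\[
\frac{c_0^2}{\phi(W)^2}\sumstar_{x\bmod W}\ \sumstar_{y\bmod W}\sigma(n-x^2-y^2)=c_0^2\,\mathfrak P_3(n,w).
\]
So \eqref{prod} gives
\begin{equation}\label{M1}
M_1(n)\gg T(\log w)^{-3} \qquad (n\in\mathcal H_3).
\end{equation}

We turn to $M_2$. We have $s(q,a)=0$ if $q$ is divisible by $16$ or by the square of an odd prime. Hence only moduli $q>w$ occur in $M_2$. Put
\[
\kappa_d(u)=\sumstar_{\chi\bmod d}\Big|\frac1\ell\sum_{u<x\le u+\ell}\Lambda'(x)\chi(x)\Big|^2 .
\]
The Bombieri--Davenport form of the large sieve \cite[Th\'eor\`eme 8]{Bom} gives
\[
\sum_{d\le\ell^{1/2}}\kappa_d(u)\log(\ell^{1/2}/d)\ll\frac1\ell\sum_{u<x\le u+\ell}\Lambda'(x)^2 .
\]
The right side is $O(L)$ by the Brun--Titchmarsh inequality. Thus
\begin{equation}\label{BD}
\sum_{d\le P}\kappa_d(u)\ll1 .
\end{equation}

For $(a,q)=1$ and any $\chi$ modulo $q$, we have the classical bound
\[
\sum_{x\bmod q}\chi(x)e(ax^2/q)\ll\tau(q)q^{1/2}.
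\]
Expanding $G_u$ in characters, we deduce that
\[
|s(q,a)|^2\ll q^{-11/12}, \qquad |G_u(a/q)|^2\ll q^{-11/12}\sum_{d\mid q}d\,\kappa_d(u).
\]
Orthogonality and the Brun--Titchmarsh inequality also give
\[
\sum_{a\bmod q}|G_v(a/q)|^2\ll\tau(q)q/\phi(q)\ll q^{1/12}.
\]
By the dual large sieve, Cauchy's inequality and \eqref{BD},
\begin{align*}
\sum_{X<n\le X+H}|M_2(n)|^2
&\ll HT\iint\sum_{w<q\le P}\ \sumstar_{a\bmod q}|s(q,a)G_u(a/q)G_v(a/q)|^2\,d\nu\\
&\ll HT\iint\sum_{d\le P}d\,\kappa_d(u)\sum_{q>w,\ d\mid q}q^{-7/4}\,d\nu\ \ll\ HT^2w^{-1/2}.
\end{align*}

Combine this with \eqref{M1} and Proposition \ref{p1}. We find that $R_3(n)=0$ for at most
\[
O\big(Hw^{-1/2}(\log w)^6\big)+o(H)
\]
integers $n\in\mathcal H_3\cap(X,X+H]$. Since $w$ may be arbitrarily large, the theorem follows. \qed

\section{Sums of a prime and the square of a prime}

Let $Y=X^{\gamma+\eps}$ with $\gamma\in\{\frac35,\frac23\}$, and put $z=X^{2\gamma-1}$ and $D=X^{1-\gamma}$. All convolutions in this section are restricted to $\I$ after they have been formed.

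\subsection{The sieve method}

The following lemma is a form of the basic device in Harman's sieve \cite[Chapter 3]{Har}.

\begin{lemma}\label{l8}
Let $\lambda$ be bounded and supported on integers $k\le D$ with $\Phi_z(k)=1$. Then $\lambda*\Phi_z$ is admissible.
\end{lemma}

\begin{proof}
We have $(\lambda*\Phi_z)(m)=\sum_{kd\mid m}\lambda(k)\mu(d)$, where $d$ runs over products of distinct primes below $z$. The product $kd$ determines $k$ and $d$. So the terms with $kd\le D$ form a sequence of type (iii) in Proposition \ref{p2}.

If $kd>D$, multiply $k$ by the prime factors of $d$ in decreasing order, and stop when the product first exceeds $D$. Call this product $x$, and put $y=m/x$. Then $x\le Dz=X^\gamma$ and $y\le X/D=X^\gamma$. Let $p(x)$ denote the least prime factor of $x$. Summing over the unused part of $d$ gives $\Phi_{p(x)}(y)$. These terms therefore contribute
\[
\sum_{\substack{xy=m,\ x,y\le X^\gamma\\ p(y)\ge p(x)}}a(x)
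\]
with $a$ bounded. The condition $p(y)\ge p(x)$ has indicator
\[
\int_0^1e\big(s\,p(y)-s\,p(x)\big)\sum_{0\le j\le X}e(-sj)\,ds,
\]
and the sum over $j$ has $L^1$-norm $O(L)$. Thus part (ii) of Proposition \ref{p2} applies.
\end{proof}

The number of $m\in\I$ that have $\Phi_z(m)=1$ and are not squarefree is $O(Y/z+X^{1/2})=O(YX^{-1/10})$. A bounded sequence supported on these $m$ is admissible. So the identities below need only hold for squarefree $m\in\I$.

\subsection{Proof of Theorem \ref{t3}}

First take $\gamma=\frac23$, so that $z=X^{1/3}$. If $\pi_0$ is the indicator of the primes in $[z,z^2]$, then
\[
\varpi=\Phi_z-\tfrac12\,\pi_0*\pi_0 .
\]
By Lemma \ref{l8} and Proposition \ref{p2}, the restriction of $\varpi$ to $\I$ is admissible. So is the restriction $r$ of $\Lambda'$, since $\Lambda'=L\varpi+O(Y/X)$ on $\I$. Lemma \ref{l5} and partial summation give
\[
\tilde r(a/q)=\frac{\mu(q)}{\phi(q)}T+O(TL^{-C}).
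\]
Hence $R^*(n;r)=T\mathfrak S_2(n)+O(TL^{-C})$. The asymptotic formula follows from Proposition \ref{p1} and Lemma \ref{l7}.

Now take $\gamma=\frac35$, so that $z=X^{1/5}$ and $D=z^2$. Let $\pi_1$ and $\pi_2$ be the indicators of the primes in $[z,z^2]$ and in $(z^2,z^3]$. We claim that
\begin{equation}\label{id}
\varpi-\tfrac13\,\pi_1^{*3}=\Phi_z-\pi_1*\Phi_z-\tfrac12\,\pi_2*\pi_2+\tfrac12\,\pi_1^{*2}*\pi_2+\tfrac18\,\pi_1^{*2}*\pi_1^{*2}.
\end{equation}
Both sides vanish unless $\Phi_z(m)=1$. In that case $\Phi_z-\pi_1*\Phi_z$ equals $1-j$, where $j$ is the number of prime factors of $m$ in $[z,z^2]$. Since $m$ is squarefree and $z^4<m\le z^5$, the possibilities are as follows.
\begin{itemize}
\item If $j=0$, then $m$ is prime or a product of two primes from $(z^2,z^3]$.
\item If $j=1$, then both sides of \eqref{id} vanish.
\item If $j=2$, then $m$ has exactly one more prime factor, and it lies in $(z^2,z^3]$.
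\item If $j\ge3$, then $j$ is $3$ or $4$, and $m$ has no other prime factor.
\end{itemize}
In each case \eqref{id} holds.

The first two terms on the right of \eqref{id} are admissible by Lemma \ref{l8}. Each of the other three is a convolution of two bounded functions supported on integers that are at least $z^2$. Both variables are then at most $z^3=X^\gamma$, so Proposition \ref{p2}(ii) applies. Hence the restriction $r$ of $L(\varpi-\frac13\pi_1^{*3})$ to $\I$ is admissible.

By Lemmas \ref{l5} and \ref{l6},
\[
R^*(n;r)=(1-\kappa/3)\,T\,\mathfrak S_2(n)+O(TL^{-C}), \qquad 1-\kappa/3\ge\tfrac{19}{24}.
\]
Proposition \ref{p1} and Lemma \ref{l7} show that $R(n;r)>0$ for all but $O(HL^{-A})$ integers $n\in\mathcal H_2\cap(X,X+H]$, where $H=X^{3/10+3\eps/2}$. Since $r\le L\varpi$, each $n$ with $R(n;r)>0$ is the sum of a prime and the square of a prime. \qed

\end{document}
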